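\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\IN}{\mathsf{in}\,}
\newcommand{\OUT}{\mathsf{out}\,}
\newcommand{\OPEN}{\mathsf{open}\,}
\newcommand{\msg}[1]{\langle #1\rangle}
\newcommand{\red}{\longrightarrow}
\newcommand{\Red}{\Longrightarrow}
\newcommand{\test}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\bb}{\mathrel{\dot\approx}}
\newcommand{\eqax}{\equiv_{\mathrm{DE}}}
\newcommand{\MAs}{\ensuremath{\mathrm{MA}^{\mathrm s}_{\mathrm{IF}}}}
\newcommand{\fn}{\mathrm{fn}}
\newcommand{\dd}{\mathsf{dd}}
\newcommand{\ab}{\mathsf{ab}}
\newcommand{\sz}{\mathsf{sz}}
\newcommand{\body}{\mathsf{body}}
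\newcommand{\ok}{\mathsf{ok}}
\newcommand{\hook}{\mathtt{hook}}
\newcommand{\wrap}{\mathtt{wrap}}
\newcommand{\wrt}{\mathtt{write}}
\newcommand{\WR}{\mathsf{wr}\,}
\newcommand{\Code}{\mathtt{Code}}
\newcommand{\Conv}{\mathtt{Conv}}
\newcommand{\Even}{\mathrm{Even}}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Eq}{\mathrel{\mathcal E}}
\newcommand{\step}{\rightsquigarrow}

\begin{document}

\title{Barbed Congruence in Public Mobile Ambients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak barbed congruence is the standard behavioural equivalence of the
calculus of Mobile Ambients. It is known to be strictly coarser than
the equivalence induced by the Ambient Logic. We determine how the two
differ in the calculus without name restriction.

When one of the processes is finite, barbed congruence is completely
axiomatised by two law schemata over structural congruence. On finite
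processes it is decidable in polynomial time.

With replication, barbed congruence is a universal $\Sigma^1_1$
equivalence relation. This holds without communication, in a subcalculus
where logical equivalence is just structural congruence. Hence barbed
congruence has no effective axiomatisation, even relative to logical
equivalence, and no set of formulas of the Ambient Logic, effective or
not, characterises it.
\end{abstract}

\maketitle

\section{Introduction}

The calculus of \emph{Mobile Ambients} (MA)~\cite{CG} describes named,
nested locations that can enter one another, leave, and be dissolved.
Two equivalences come with it. \emph{Barbed congruence}, $\approx$,
identifies the processes that behave alike in every context.
\emph{Logical equivalence}, $=_L$, identifies those that satisfy the
same formulas of the \emph{Ambient Logic} (AL)~\cite{AL}. We work in the
\emph{public} calculus, which has no name restriction.

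Hirschkoff, Lozes and Sangiorgi~\cite{HLS} characterised $=_L$ on this
calculus, both inductively and coinductively. On a Turing complete
subcalculus, \MAs, they showed that it is structural congruence plus an
eta law. They also proved it strictly finer than $\approx$, by means of
the behavioural laws
\[
\IN n.\IN n=\IN n\mid\IN n,\qquad
(x)(y)\nil=(x)\nil\mid(y)\nil,\qquad
(x)\msg x=\nil ,
\]
and left open whether such laws account for the whole difference. Behind
this lie two basic questions. What are the laws of behavioural
equivalence for ambients? And can the logic be cut down so that it sees
behaviour and nothing else? We answer both for the public calculus.

\medskip

Our first result (Theorem~\ref{t:axiom}) is that, as soon as one of the
two processes is finite, $\approx$ is generated over structural
congruence by
\begin{align}
\pi.\big(P\mid(\pi.P)^j\big)&=(\pi.P)^{j+1}, \tag{D}\\
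(x)\big(\msg x\mid I\big)&=I. \tag{E}
\end{align}
Here $\pi$ is a capability or an input prefix, $j\ge1$, and $I$ is any
composition of abstractions in which $x$ is not free. Law (E) does not
follow from the laws of~\cite{HLS}. Read from left to right, (D) and (E)
compute unique normal forms of finite processes in polynomial time.

Our second and main result (Theorem~\ref{t:univ}) is that nothing of the
kind is possible with replication. For \emph{every} $\Sigma^1_1$
equivalence relation $\mathcal E$ on $\mathbb N$ there is a computable
sequence of communication-free processes $P_i$ of \MAs{} such that
\[
P_i\approx P_j\quad\text{iff}\quad i\Eq j .
\]
Since $\approx$ is itself $\Sigma^1_1$, this is the exact complexity. It
is the same as that of isomorphism of computable graphs~\cite{FFHKMM}.
On the same processes $=_L$ is structural congruence, which is decidable.

It follows that no effective proof system derives $\approx$ from $=_L$,
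even with infinitary rules. It also follows that there are two
inequivalent processes which no behaviourally invariant formula of AL
separates (Corollary~\ref{c:logic}). So the intensionality of AL cannot
be removed by discarding formulas. The same obstacle applies to every
logic whose formulas define arithmetical sets.

\medskip

Both results use a family of tests that take a process apart. The
difficulty in relating tests to $\approx$ is that a context is fixed
once and has finitely many names, whereas a play can be arbitrarily long
and processes are not image-finite. We give the observer a clock whose
exact value can be recovered from finitely many weak barbs.

For the lower bound, the difficulty is that nothing in a public process
is private: a context can open, enter or disturb any machine we build.
We do not try to protect the machines. We store data in immobile
ambients, together with some tokens, and arrange that tokens can be
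added freely, but only two at a time. A difference of one token is then
invisible until the ambient is opened. At that point it can be repaired,
but only by creating a new difference of the same kind, attached to the
next configuration of a computation. The processes are equivalent
exactly when this can go on forever.

\bigskip

\noindent\textbf{Other related work.}
Gordon and Cardelli~\cite{GC} and Merro and Zappa Nardelli~\cite{MZ}
prove algebraic laws for ambients, and labelled characterisations of
reduction barbed congruence are given in~\cite{MZ,RS}. We know of no
earlier complete axiomatisation of barbed congruence on finite public
MA, and of no earlier determination of its complexity on public MA.

Law (D) goes back to Hirshfeld and Jerrum~\cite{HJ}. Hirschkoff and
Pous~\cite{HP} proved it complete for CCS with only prefix and parallel
composition, where weak and strong bisimilarity agree. Lanese et
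al.~\cite{LPSS} used it for strong bisimilarity in a higher-order
calculus. Our normal forms and termination measure follow~\cite{HP}.
Counting prefixes to turn weak matching into strong matching is an idea
of~\cite{HLS}. Law (E) generalises both the eta law of~\cite{HLS} and the
forwarder law of asynchronous calculi~\cite{ACS}.

Recovering transitions from barbs is the method of~\cite{MS}, and our
tests for capabilities resemble the formulas of~\cite{HLS06}. The clock
is read with a ladder of a kind familiar from modal
logic~\cite{Fine}. Nested ambients serve as tapes in~\cite{CG,HLS}; from
\cite{HLS} we also take the use of reduction loops and of replicated
copies that absorb garbage. Weak bisimilarity is known to be
$\Sigma^1_1$-complete for several classes of infinite-state systems,
see~\cite{JS}. Those reductions choose the transition rules, and do not
have to withstand a context that dismantles the system. Finally,
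Hirschkoff~\cite{Hir} found a spatial logic that characterises strong
bisimilarity in the $\pi$-calculus. Corollary~\ref{c:logic} excludes an
analogue for weak barbed congruence in MA.

\bigskip

\noindent\textbf{Structure of the paper.}
Section~\ref{s:back} recalls the calculus and proves a context lemma.
Section~\ref{s:tests} introduces the tests and the observer.
Section~\ref{s:axiom} contains the axiomatisation, and
Section~\ref{s:univ} the universality theorem and its consequences.
These two sections are independent of each other.
Section~\ref{s:concl} lists some open questions.

\section{Background}\label{s:back}

\subsection{Syntax}

The calculus is that of~\cite{HLS}. With $\eta$ ranging over names and
variables,
\[
\begin{array}{rcl}
P&::=&\nil\ \ \big|\ \ P\mid P\ \ \big|\ \ {!P}\ \ \big|\ \
\mathsf{cap}.P\ \ \big|\ \ \eta[P]\ \ \big|\ \ \msg\eta\ \ \big|\ \ (x)P,\\[2pt]
\mathsf{cap}&::=&\IN\eta\ \ \big|\ \ \OUT\eta\ \ \big|\ \ \OPEN\eta .
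\end{array}
\]
A \emph{guard} $\pi$ is a capability or an input prefix $(x)$. Processes
are closed unless we say otherwise. We omit trailing $\nil$'s and write
$P^j$ for $j$ parallel copies of $P$. Structural congruence $\equiv$ is
the least congruence that makes $(\mid,\nil)$ a commutative monoid and
satisfies
\[
{!P}\equiv{!P}\mid P,\qquad {!\nil}\equiv\nil,\qquad
{!(P\mid Q)}\equiv{!P}\mid{!Q},\qquad {!!P}\equiv{!P}.
\]
A process is \emph{finite} if it is structurally congruent to one without
replication, and \emph{pure} if it has no messages or abstractions. It
belongs to \MAs{} if the continuation of each of its guards is finite.

We view a process as an unordered forest whose nodes are ambients,
guards and messages, with $!P$ standing for countably many copies of $P$
(cf.~\cite{Eng}). The laws of $\equiv$ preserve the forest. Conversely,
they give ${!P}\mid{!P}\equiv{!P}$, so each process can be written as a
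composition in which every tree occurs either finitely often or once
under replication. By induction on height, processes with isomorphic
forests are structurally congruent. We therefore identify processes with
their forests. The forests that arise are the countable ones of finite
height with finitely many subtrees up to isomorphism (bound variables
being written as de Bruijn indices).

We use \emph{root} both for a top-level node and for the tree below it. A
node is \emph{unguarded} if none of its proper ancestors is a guard. A
process is \emph{waiting} if all its roots are abstractions; thus $\nil$
is waiting. For finite $P$, $\sz(P)$ is the number of nodes and $\ab(P)$
the number of abstractions. The \emph{depth degree} $\dd(P)$ is the
maximal nesting of unguarded ambients.

\subsection{Reduction and equivalences}

Reduction is generated by the following rules, applied modulo $\equiv$
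under ambients and parallel composition:
\[
\begin{array}{ll}
n[\IN m.P\mid Q]\mid m[R]\red m[n[P\mid Q]\mid R],\quad&
\OPEN n.P\mid n[Q]\red P\mid Q,\\[2pt]
m[n[\OUT m.P\mid Q]\mid R]\red n[P\mid Q]\mid m[R],&
\msg n\mid(x)P\red P\{n/x\}.
\end{array}
\]
Its reflexive and transitive closure is $\Red$. A reduction involves at
most three nodes, all unguarded. It \emph{consumes} the guard that
fires, together with the ambient opened or the message received, if any.
The other nodes persist, and we follow them along a run.

We write $P\Downarrow_n$ if $P\Red n[P']\mid P''$ for some $P',P''$.

\begin{defi}[Barbed congruence]
A relation $\mathcal R$ is a \emph{simulation} if, whenever
$P\mathrel{\mathcal R}Q$, each reduction $P\red P'$ is matched by some
$Q\Red Q'$ with $P'\mathrel{\mathcal R}Q'$, and $Q\Downarrow_n$ for each
root ambient $n$ of $P$. \emph{Barbed bisimilarity} $\bb$ is the largest
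symmetric simulation. We set $P\approx Q$ if
$\mathcal C\{P\}\bb\mathcal C\{Q\}$ for all closing contexts
$\mathcal C$.
\end{defi}

Simulations also match $\Red$ and $\Downarrow_n$. So they compose, and
the definition agrees with that of~\cite{HLS}.

We need little about AL. Its satisfaction clauses~\cite{AL,HLS} quantify
only over names, processes and finite reduction sequences. Hence each
formula defines an arithmetical set of processes, effectively in the
formula, and $=_L$ is hyperarithmetical. For Remark~\ref{r:new} we also
use two facts from~\cite{HLS}: ${=_L}\subseteq{\approx}$, and if
$P=_LQ$ then each root of $P$ is logically equivalent to a root of $Q$.
For standard facts on $\Sigma^1_1$ and $\Pi^1_1$ sets see~\cite{Rog}.

\subsection{A context lemma}

A context is \emph{static} if it is closed and its hole is under no
guard and no replication. We let $\Sc$ range over static contexts.

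\begin{lem}[Context lemma]\label{l:ctx}
Let $P,Q$ be possibly open. If $\Sc\{P\sigma\}\bb\Sc\{Q\sigma\}$ for all
static $\Sc$ and all closing substitutions $\sigma$, then $P\approx Q$.
\end{lem}

\begin{proof}
The set $\mathcal P$ of pairs satisfying the hypothesis is symmetric and
closed under substitution of names for variables. For closed processes,
put $G\mathrel{\mathcal T}H$ if $G$ and $H$ are obtained from one forest
with countably many holes by filling each hole with the two components
of a pair in $\mathcal P$. The relation $\mathcal T$ is symmetric and
relates $\mathcal C\{P\}$ to $\mathcal C\{Q\}$.

Let $G\mathrel{\mathcal T}H$ and $G\red G'$. The step involves the
contents of at most three holes. These holes are unguarded, so their
contents are closed. Let $H^*$ be $H$ with these holes filled as in $G$.
Changing them one at a time gives $H^*\bb H$. The step now lies in the
part common to $G$ and $H^*$, so $H^*\red H'$ with
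$G'\mathrel{\mathcal T}H'$. Hence $H\Red H''\bb H'$ for some $H''$. Root
ambients are treated in the same way. It follows that the composite
$\mathcal T{\bb}$ is a simulation. So ${\bb}\mathcal T{\bb}$ is a
symmetric simulation, and it contains $\mathcal T$.
\end{proof}

\section{Tests}\label{s:tests}

\subsection{Definitions}

A \emph{node label} is one of $\IN n$, $\OUT n$, $\OPEN n$, $[n]$ (an
ambient named $n$) and $\msg n$. For a node label $\alpha$ we write
$P\xrightarrow{\alpha}P'$ if $P'$ results from replacing a root labelled
$\alpha$ by its children.

A \emph{test} is a node label, an offer $?n$, or a path
$@n_1\cdots n_j$. Let $h,r,k,k'$ be fresh names and $\ok=r[\OUT h]$. Each
test $\alpha$ has a \emph{tester} $T_\alpha$:
\[
\begin{array}{l|l}
\alpha&T_\alpha\\\hline
\IN n&\OUT n.\ok\\
\OUT n&\IN n.\IN n.\OUT n.\ok\\
\OPEN n&n[k[\,]]\mid\OPEN k.\ok\\
{[n]}&\OPEN n.\ok\\
\msg n&(x)\,k\big[x[\,]\mid\OPEN n.k'[\OUT k]\big]\mid\OPEN k'.\OPEN k.\ok\\
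?n&\msg n\mid\ok\\
@n_1\cdots n_j&k\big[\IN n_1\cdots\IN n_j.\OUT n_j\cdots\OUT n_1.k'[\OUT k]\big]
\mid\OPEN k'.\OPEN k.\ok
\end{array}
\]
Let $n_\alpha$ be $n$ if $\alpha$ is $\IN n$ or $\OUT n$, and a further
fresh name otherwise.

\begin{defi}[Passing a test]\label{d:test}
We write $P\test\alpha P'$ if
\[
h[P\mid T_\alpha]\mid n_\alpha[\,]\mid\OPEN r.\OPEN n_\alpha\ \Red\ h[P'] .
\]
\end{defi}

\begin{lem}\label{l:tests}\leavevmode
\begin{enumerate}[\rm(1)]
\item If $P\test\alpha P'$, every node of $P'$ comes from $P$, apart from
the offered message when $\alpha={?n}$. A finite $P$ has finitely many
such $P'$.
\item $P\test{[n]}P'$ iff $P\Red\xrightarrow{[n]}\Red P'$, and
$P\test{?n}P'$ iff $P\mid\msg n\Red P'$.
\item Let $\alpha$ be a node label. Then $P\xrightarrow{\alpha}P'$
implies $P\test\alpha P'$. Each run for $P\test\alpha P'$ consumes a node
of $P$ whose label at that moment is $\alpha$, otherwise than by a
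communication within $P$. If it consumes no other node of $P$, then
$P\xrightarrow{\alpha}P'$.
\item Let $\alpha=@n_1\cdots n_j$. If $P$ has nested ambients
$n_1,\dots,n_j$ starting at a root, then $P\test\alpha P$. If some run
for $\alpha$ consumes no node of $P$, then $P$ has such ambients.
\end{enumerate}
\end{lem}

\begin{proof}
No node of $P$ can leave $h$ or enter $k$, $k'$ or $r$. The ambient $h$
can move only in the tests $\IN n$ and $\OUT n$, and then only into and
out of $n_\alpha$. A run must release $\ok$ and open $r$. By inspection,
this uses up the whole tester, except for the message of $T_{?n}$. This
gives (1) and (2), since a finite process has finitely many reducts.

The runs claimed in (3) and (4) are the evident ones. Conversely,
consider any run.
\begin{itemize}
\item For $\IN n$, the tester's $\OUT n$ can fire only after an $\IN n$
of $P$ has moved $h$ into $n_\alpha$.
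\item For $\OUT n$, an $\OUT n$ of $P$ must fire between the tester's two
entries.
\item For $\OPEN n$, the ambient $n[k[\,]]$ has no guard among its
children and cannot acquire one. So $k$ becomes available only when an
$\OPEN n$ of $P$ dissolves it.
\item For $[n]$ the claim is clear. For $\msg n$, the ambient $k'$ is
released only if the tester has received $n$.
\end{itemize}
Every reduction fires a guard. If no further node of $P$ is consumed,
all remaining steps fire guards that do not belong to $P$, and these
steps do not change the position of any node of $P$ within $h$. This
proves the last claims of (3) and (4).
\end{proof}

In particular $P'$ contains none of the fresh names, and their choice
does not matter.

For a finite set $\Theta$ of tests, let $\sim_\Theta$ be bisimilarity
with respect to the relations $\Red$ and $\test\alpha$, for
$\alpha\in\Theta$. It is an equivalence, and it shrinks as $\Theta$
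grows.

\subsection{An observer with a clock}

\begin{thm}\label{t:obs}
If $P\approx Q$, then $P\sim_\Theta Q$ for every finite $\Theta$.
\end{thm}

\begin{proof}
Let $\Theta=\{\alpha_1,\dots,\alpha_N\}$. We consider only tested
processes $X$ whose names occur in $P$, $Q$ or $\Theta$, and take all
auxiliary names outside this set. Define
\begin{align*}
H={}&\textstyle\prod_{i=1}^N\,!\OPEN g_i.T_{\alpha_i},\\
O={}&\textstyle\prod_{i=1}^N\,!\OPEN o.\Big(t[\,]\mid w[\,]\mid g_i[\IN h]
\mid n_{\alpha_i}[\,]\\
&\hspace{7em}\mid\OPEN r.\OPEN n_{\alpha_i}.\OPEN w.
\big(t[\,]^{2(N+i)-1}\mid o[\,]\big)\Big)\\
&\mid{!\OPEN o.f[\,]}\mid{!\OPEN w.f[\,]}\mid{!\OPEN f.\ell_0[\,]}
\mid\textstyle\prod_{i\ne j\in\{0,1,2\}}\,!\OPEN\ell_i.\OPEN t.\ell_j[\,],\\
\mathcal O_\kappa\{X\}={}&h[X\mid H]\mid O\mid o[\,]\mid t[\,]^\kappa
\qquad(\kappa\text{ even}).
\end{align*}
A \emph{configuration} is a reduct of some $\mathcal O_\kappa\{X\}$. Its
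\emph{count} is its number of roots $t[\,]$. It is \emph{live} until an
$f[\,]$ has been released, and \emph{frozen} from then on. A live
configuration has exactly one root $o[\,]$ or $w[\,]$. A frozen one has
none and never regains one.

\smallskip\noindent\emph{Reading the count.}
Formulas built from the predicates $\Downarrow_n$ with Boolean
connectives and the modality $\Diamond$ for $\Red$ are invariant under
$\bb$. The formula
$\mathsf{off}=\neg{\Downarrow_o}\wedge\neg{\Downarrow_w}$ defines the
frozen configurations.

A frozen configuration has exactly one root of the form $f[\,]$,
$\ell_i[\,]$ or $\OPEN t.\ell_i[\,]$. This root and the count $\kappa$
evolve independently of the tested process. In the three cases, give the
configuration the \emph{type} $(0,\kappa)$, $(i,\kappa)$ and
$(i,\kappa-1)$ respectively. In the last case there is no type if
$\kappa=0$. The types reachable from $(i,\kappa)$ are
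\[
(i,\kappa),\qquad (j,\kappa-1)\text{ for }j\ne i,\qquad
(j,\kappa')\text{ for all $j$ and all }\kappa'\le\kappa-2,
\]
with nonnegative second components. Moreover $\Downarrow_{\ell_j}$ holds
iff a type with first component $j$ is reachable. Put
\[
\lambda^i_0={\Downarrow_{\ell_i}}\wedge\bigwedge_{j\ne i}\neg{\Downarrow_{\ell_j}},
\qquad
\lambda^i_{\kappa+1}=\neg\Diamond\lambda^i_\kappa\wedge
\bigwedge_{j\ne i}\Diamond\lambda^j_\kappa .
\]
By induction on $\kappa$, a frozen configuration satisfies
$\lambda^i_\kappa$ iff it has type $(i,\kappa)$. So
$\zeta_\kappa=\mathsf{off}\wedge{\Downarrow_f}\wedge\lambda^0_\kappa$
defines the configurations with a root $f[\,]$ and count $\kappa$. A live
configuration can freeze at once, and the count does not decrease before
$f$ is opened. Its count is therefore the least $\kappa$ for which it
satisfies $\Diamond\zeta_\kappa$. We conclude that a configuration barbed
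bisimilar to a live one is live and has the same count.

\smallskip\noindent\emph{The bisimulation.}
A live run is a succession of cycles from $o[\,]$ to $o[\,]$, the last
possibly incomplete, interleaved with reductions of the tested process.
The count is odd during a cycle and even otherwise. A complete cycle
with index $i$ adds $2(N+i)$ to the count. Apart from the steps that
handle $o$, $g_i$ and $w$, it is a run as in Definition~\ref{d:test} for
$\alpha_i$, and every such run occurs. Two cycles add more than $4N$.
Thus the live reducts of $\mathcal O_\kappa\{X\}$ with count $\kappa$ are
the $\mathcal O_\kappa\{X'\}$ with $X\Red X'$. Those with count
$\kappa'=\kappa+2(N+i)$ are the $\mathcal O_{\kappa'}\{X'\}$ with
$X\test{\alpha_i}X'$. It follows that
\[
\{(X,Y):\ \mathcal O_\kappa\{X\}\bb\mathcal O_\kappa\{Y\}
\text{ for some even }\kappa\}
\]
is a bisimulation for $\Theta$. It contains $(P,Q)$.
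\end{proof}

\section{Axiomatisation on finite processes}\label{s:axiom}

\subsection{Soundness and normal forms}

Let $\eqax$ be the least congruence on possibly open processes that
contains $\equiv$ and the laws (D) and (E). In (E), $I$ is any waiting
process in which $x$ is not free.

\begin{lem}[Soundness]\label{l:sound}
${\eqax}\subseteq{\approx}$.
\end{lem}

\begin{proof}
The laws are stable under substitution. By Lemma~\ref{l:ctx} it suffices
to treat a closed instance $L=R$ in static contexts. We check that the
pairs $(\Sc\{L\},\Sc\{R\})$, their converses and the identity form a
simulation. All roots of $L$ and $R$ are guards. So related processes
have the same root ambient names, and a reduction either changes only
$\Sc$ or fires a root of $L$ or $R$.

For (D), firing a root on either side gives the same process. For (E),
firing $L$ on a message $\msg n$ of the context gives back $\msg n$ and
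leaves $I$. The result is $\Sc\{R\}$, so the other side need not move. If
a root of $I$ fires on $\msg n$, the other side first fires $L$ on that
message and then makes the same step.
\end{proof}

A process is \emph{E-normal} if none of its subtrees is a left-hand side
of (E). It is \emph{normal} if the same holds for (D) as well. Applying
(E) from the innermost abstractions outwards turns every process into an
E-normal one. Reductions and tests preserve E-normality: they change an
abstraction only by substituting names for its free variables, and this
creates no left-hand side of (E).

On finite processes both laws, read from left to right, decrease the sum
of the depths of the nodes (roots having depth~$1$). So a finite $P$
reaches a normal form in at most $\sz(P)^2$ steps.

\subsection{Counting nodes}

Write $P\asymp Q$ if $P\sim_\Theta Q$ for all finite $\Theta$. This is an
equivalence, and by Theorem~\ref{t:obs} it contains $\approx$.

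\begin{lem}\label{l:transfer}
Let $P\asymp Q$, with $Q$ finite.
\begin{enumerate}[\rm(1)]
\item If $P\test\alpha P'$, then $Q\test\alpha Q'$ for some $Q'\asymp P'$.
\item $P$ is waiting iff $Q$ is.
\item $\fn(P)\subseteq\fn(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) There are finitely many candidates $Q'$. If each failed for some
$\Theta$, all would fail for the union of these sets with $\{\alpha\}$.

(2) By Lemma~\ref{l:tests}(3), a process is waiting iff it passes no test
that is a node label. (These testers supply no message.)

(3) Let $n$ occur at some node of $P$. Remove its ancestors in turn by
tests, offering a name $b\neq n$ to the abstractions. Then apply the test
given by the label of the node. By (1), $Q$ passes the same tests, and
the last one consumes a node that carries $n$. No name other than $b$ has
been supplied, so $n\in\fn(Q)$.
\end{proof}

The next lemma says that (E) is the only way to make a process smaller.

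\begin{lem}[Counting lemma]\label{l:count}
Let $P\asymp Q$, with $P$ E-normal and $Q$ finite. Then $P$ is finite,
$\ab(P)\le\ab(Q)$ and $\sz(P)\le\sz(Q)$.
\end{lem}

\begin{proof}
We take $P$ apart one node at a time, and let $Q$ answer by
Lemma~\ref{l:transfer}(1). While there is a root that is not an
abstraction, we remove it by the corresponding transition. When the
process is waiting and not $\nil$, we offer a fresh name $b$ and let one
root $(x)R$ receive it. A \emph{round} consists of such an offer and the
removals that follow it, until the process is waiting again. Each removal
consumes a node on the side of $Q$, so there cannot be infinitely many in
succession.

We claim that each round consumes an abstraction on the side of $Q$. Let
the round lead from $P_1\asymp Q_1$ to $P_2\asymp Q_2$. All four
processes are waiting. If no abstraction of $Q_1$ fires, then $\msg b$ is
the only node that the answers can consume, and they must consume it. So
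the round has exactly one removal, labelled $\msg b$, and $Q_2=Q_1$.
Since $b$ is fresh, $R=\msg x\mid I$ with $I$ waiting. Now $I\{b/x\}$ is
part of $P_2$, and $b\notin\fn(Q_2)\supseteq\fn(P_2)$. So $x$ is not free
in $I$, which contradicts E-normality. This proves the claim.

Hence there are finitely many rounds, the procedure ends with $\nil$, and
$P$ is finite. It makes $\ab(P)$ offers and $\sz(P)-\ab(P)$ removals. Let
$\gamma$ be the number of abstractions of $Q$ that fire. By the claim,
$\ab(P)\le\gamma\le\ab(Q)$. The side of $Q$ has $\sz(Q)+\ab(P)$ nodes at
its disposal, counting the offered messages. Each of its $\gamma$
communications consumes two, and each removal consumes one more, by
Lemma~\ref{l:tests}(3). Therefore
\[
\sz(Q)+\ab(P)\ \ge\ 2\gamma+\sz(P)-\ab(P)\ \ge\ \sz(P)+\ab(P).\qedhere
\]
\end{proof}

\begin{lem}[Exact matching]\label{l:exact}
Let $P\asymp Q$ be finite and E-normal.
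\begin{enumerate}[\rm(1)]
\item $\sz(P)=\sz(Q)$, $\ab(P)=\ab(Q)$ and $\dd(P)=\dd(Q)$.
\item If $P\xrightarrow{\alpha}P'$, then $Q\xrightarrow{\alpha}Q'$ for
some $Q'\asymp P'$.
\item If $P\mid\msg b\red P'$ by a communication, then
$Q\mid\msg b\red Q'$ by a communication, for some $Q'\asymp P'$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma~\ref{l:count} gives the first two equalities. They also hold for
every pair $P'\asymp Q'$ obtained from Lemma~\ref{l:transfer}(1), since
both processes are again finite and E-normal. So an answer loses exactly
as many nodes, and as many abstractions, as the challenge. For path tests
this gives $\dd(P)=\dd(Q)$, by Lemma~\ref{l:tests}(4). For node labels it
gives (2), by Lemma~\ref{l:tests}(3). In (3) the answer
$Q\mid\msg b\Red Q'$ consumes two nodes, one of them an abstraction. So
it is a single communication.
\end{proof}

\subsection{Completeness}

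\begin{prop}\label{p:normal}
If $P\asymp Q$ are finite and normal, then $P\equiv Q$.
\end{prop}

\begin{proof}
We use induction on $\sz(P)$. Fix a fresh name $b$. For a closed finite
tree $p$, let $\body(p)$ be the forest of its children, with $b$
substituted for the bound variable if $p$ is an abstraction. Regard
finite processes as elements of the free abelian group on closed finite
trees, and put $\partial p=p-\body(p)$. The trees in $\body(p)$ are
smaller than $p$, so the elements $\partial p$ are linearly independent.
If $p$ is a root of $P$, then $P-\partial p$ is the result of removing
$p$, or of feeding it $b$. It is normal, because $b$ is fresh. The same
holds for $Q$.

Suppose $P\ne Q$. Call $(p,q)$ a \emph{matching pair} if $p$ is a root of
$P$, $q$ is a root of $Q$, they have the same label or are both
abstractions, and
\[
P-\partial p=Q-\partial q .
\]
Then $\partial p-\partial q=P-Q\neq0$. So $p\ne q$, and by linear
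independence there is at most one matching pair.

By Lemma~\ref{l:exact}(2) and induction, each root of $P$ that is not an
abstraction is the first component of a matching pair, and similarly for
$Q$. In particular no root is a message, since two messages with the same
label are equal. We also have:
\begin{equation}\label{e:once}
\text{if the matching pair consists of ambients, each occurs only once.}
\end{equation}
Indeed, $p$ and $q$ are then the only ambient roots of $P$ and $Q$
respectively, up to multiplicity. If $q$ occurred twice in $Q$, it would
be a root of $P-\partial p$, hence of $\body(p)$. This would give
$\dd(P)=\dd(p)>\dd(q)=\dd(Q)$. The case of $p$ is symmetric.

Now let $p'=(x)R$ be a root of $P$. By Lemma~\ref{l:exact}(3), there is a
communication $Q\mid\msg b\red Q'\asymp P-\partial p'$. Suppose that it
does not consume $\msg b$. As $Q$ has no root message, it takes place
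inside an ambient. By \eqref{e:once}, each of $P$ and $Q$ then has
exactly one root that is not an abstraction. Normalising $Q'$ affects
only the inside of its ambient. The result has just two roots that are
not abstractions, the ambient and $\msg b$, and no other occurrence of
$b$. By soundness and induction it equals $P-\partial p'$. Hence
$R\{b/x\}=\msg b\mid I$, with $I$ waiting and $b\notin\fn(I)$. This
contradicts E-normality. So the communication consumes $\msg b$, and by
induction $p'$ is the first component of a matching pair. The same
argument applies to $Q$.

All roots therefore belong to the unique matching pair: $P=p^i$ and
$Q=q^j$ with $i,j\ge1$, and
\[
p^{i-1}\mid\body(p)=q^{j-1}\mid\body(q).
\]
By symmetry assume $\sz(p)\ge\sz(q)$. Then $p$ is not a root of the
right-hand side, so $i=1$. If $j=1$, the bodies are equal and $p=q$,
which is false. So $j\ge2$, and by \eqref{e:once} $p$ and $q$ are guards.
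As $b$ is fresh, the equation $\body(p)=\body(q)\mid q^{j-1}$ says that
$p$ is a left-hand side of (D). This contradicts normality.
\end{proof}

\begin{thm}[Axiomatisation]\label{t:axiom}
Let $P$ be any process and $Q$ a finite one. Then $P\approx Q$ iff
$P\eqax Q$. Every finite process has a unique normal form, and $\approx$
is decidable in polynomial time on finite processes.
\end{thm}

\begin{proof}
One direction is Lemma~\ref{l:sound}. If $P\approx Q$, an E-normal form
of $P$ is finite, by Lemma~\ref{l:count}. So $P$ and $Q$ have finite
normal forms. These are barbed congruent, hence equal by
Proposition~\ref{p:normal}. Uniqueness follows in the same way.
Normalisation takes quadratically many steps and never increases the
size. Finding a step and comparing the results take polynomially many
isomorphism tests on labelled forests.
\end{proof}

\begin{rem}[Law (E) is needed]\label{r:new}
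Let $I=(y)\nil\mid(y)a[\,]$. The equation $(x)(\msg x\mid I)=I$ cannot be
derived from $=_L$, (D) and $(x)\msg x=\nil$, which include all the laws
of~\cite{HLS}. To see this, consider the property of having a root barbed
congruent to $I^i$ for some $i\ge1$. By Theorem~\ref{t:axiom}, the
left-hand side has it and $I$ does not. It is preserved by $=_L$, by
sound steps below a root, and by adding or deleting roots $(x)\msg x$. It
is also preserved by (D) at a root: by comparison of normal forms,
$(\pi.P)^{j+1}$ is congruent to a positive power of $I$ iff $\pi.P$ is.
\end{rem}

\section{Universality in the full calculus}\label{s:univ}

Fix a $\Sigma^1_1$ equivalence relation $\mathcal E$ on $\mathbb N$. We
first express $\mathcal E$ by infinite paths in a graph of words. We then
build a process $A$ that absorbs an ambient storing a word exactly when
an infinite path starts at that word. All processes constructed in this
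section are pure and belong to \MAs.

\subsection{Good words}

A \emph{transducer} over a finite alphabet $\Gamma$ is a finite automaton
each of whose edges reads or writes one letter. We write $u\step u'$ if
some accepting run reads $u$ and writes $u'$. A word is \emph{good} if an
infinite $\step$-path starts at it, and \emph{bad} otherwise. A good word
has a good successor, and all successors of a bad word are bad. The
following encoding is standard (cf.~\cite{KL}).

\begin{lem}\label{l:trans}
There is a transducer, with $1,\#\in\Gamma$, such that $u\step u'$
implies $|u|<|u'|$, and $1^i\#1^j$ is good iff $i\Eq j$.
\end{lem}

\begin{proof}
By Kleene's normal form, there are uniformly recursive trees
$T_{i,j}\subseteq\mathbb N^*$ such that $i\Eq j$ iff $T_{i,j}$ has an
infinite branch. Take a deterministic Turing machine with a one-way
infinite tape that halts on every input
$1^i\#1^j\#1^{n_1}\cdots\#1^{n_l}$ and accepts iff
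$(n_1,\dots,n_l)\in T_{i,j}$. Before accepting, it restores its tape and
head. Write configurations as words with a state symbol and trailing
blanks $\square$. Let $\step$ consist of the steps of the machine, each
appending one more blank, and of the pairs
\[
w\step\mathsf{init}\,w\,\square,\qquad
\mathsf{accept}\,w\,\square^l\step\mathsf{init}\,w\#1^n\,\square^l
\qquad(w\in\{1,\#\}^*,\ l\geq1,\ n\ge0).
\]
This relation is computed by a transducer and increases length. The
infinite paths from $1^i\#1^j$ correspond to the infinite branches of
$T_{i,j}$.
\end{proof}

\subsection{Machines}

We use the letters of $\Gamma$ as names, along with further distinct
names $c,d,e,k,m,p,s,v,z$. Put $\Sigma=\Gamma\cup\{d,e\}$. The word
$u=a_1\cdots a_n$ is stored as the chain of \emph{cells}
\[
D_u=d\big[a_n[\cdots a_1[e[\,]]\cdots]\big].
\]
Chains are built from the inside out, using
\begin{align*}
\hook(a)&=\IN v.k[\OUT a],&
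\wrap(a,X)&=v[\OPEN k.\IN a]\mid a[\OPEN v.X],\\
B&=e[\hook(e)],&
\wrt(a,q)&=\wrap\big(a,\ \hook(a)\mid q[\OUT a]\big).
\end{align*}
If $L$ contains no guard, then
\begin{equation}\label{e:wrap}
a'[\hook(a')\mid L]\mid\wrap(a,X)\ \red^5\ a\big[X\mid a'[L]\big],
\end{equation}
and at each stage only one step is possible: $a'$ enters $v$, $k$ leaves
$a'$, $k$ is opened, $v$ enters $a$, and $v$ is opened.

Let $\mathcal A$ be a finite automaton with two disjoint parts, whose
edges are labelled by capabilities or by instructions $\WR a$. Its states
are new names. The first part is obtained by adding edges before and
after the transducer, so that its paths from $q_0$ to $q_J$ spell
\[
\IN d\cdot\{\IN a:a\in\Gamma\}^*\cdot\IN e\cdot\OUT e\cdot\rho\cdot
\OUT d\cdot\WR d\cdot\IN z .
\]
Here $\rho$ is any accepting run of the transducer, with $\OUT a$ for
reading $a$ and $\WR a$ for writing $a$. The paths of the second part,
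from $q_1$ to $q_K$, spell $\{\WR a:a\in\Gamma\}^*\cdot\WR d$. No edge
leaves $q_J$ or $q_K$. Define
\begin{align*}
M={}&m\big[\OPEN p.(q_0[\,]\mid B)\big],\\
\Code={}&\prod_{q\xrightarrow{\mathsf{cap}}q'}!\OPEN q.\mathsf{cap}.q'[\,]
\ \mid\prod_{q\xrightarrow{\WR a}q'}!\OPEN q.\wrt(a,q')\\
&\mid{!\OPEN q_J.\wrap(s,\ \OUT m.\OUT z)}
\mid{!\OPEN q_K.\wrap(s,\ \OUT m.\OUT z.c[M])},\\
A={}&{!z\big[\,{!m[\Code]}\mid{!m[\Code\mid q_1[\,]\mid B]}\,\big]}
\ \mid\ {!p[\IN m\mid\Code]}\\
&\mid\ {!c\big[\IN s.(M\mid c[\OUT c\mid M])\big]}\ \mid\ {!\OPEN c},\\
J_u={}&s[D_u],\qquad K_u=s\big[D_u\mid c[M]\big].
\end{align*}
The ambient $c[M]$ is the token of the introduction. A \emph{reader} is
an ambient that descends from a copy of $M$. It starts when it opens a
\emph{loader} $p[\IN m\mid\Code]$ that has entered it. A \emph{generator}
descends from a copy of $m[\Code\mid q_1[\,]\mid B]$. Readers and
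generators are called \emph{machines}.

\begin{lem}[Machine runs]\label{l:machine}
Consider a machine that is not opened and is entered only by loaders.
Once started, it follows a path of $\mathcal A$, and its movements are
the capabilities on that path. Nothing leaves it before it reaches $q_J$
or $q_K$. If it reaches $q_J$ (resp.\ $q_K$) inside an ambient $z$,
having written $ud$, its only continuation places $J_u$ (resp.\ $K_u$)
next to that $z$. The machine is then $m[\Code]$, apart from any unused
loaders inside it.
\end{lem}

\begin{proof}
Only one loader is opened, and the others remain as inert copies of
$p[\Code]$. Apart from these, after a path that ends in $q$ and writes
$a_1\cdots a_n$, the machine contains
\[
\Code\mid q[\,]\mid a_n\big[\hook(a_n)\mid a_{n-1}[\cdots e[\,]\cdots]\big],
\]
where the last component is $B$ if $n=0$. This follows by induction on
the path. The only available step opens $q$ and so selects an edge. The
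next state appears only after the capability of that edge has fired, or
after \eqref{e:wrap} is complete. The last two rules of $\Code$ and
\eqref{e:wrap} give the remaining claims.
\end{proof}

We call $u$ the \emph{output} of the machine. A \emph{padding} of $D_u$
is obtained by adding arbitrary ambients as children of its cells.

\begin{lem}\label{l:moves}
Let $u$ be a word, $U$ a process, and $D$ a padding of $D_u$.
\begin{enumerate}[\rm(1)]
\item $A\Red A\mid K_u$.
\item $A\mid s[U]\Red A\mid s\big[U\mid c[M]\mid c[M]\big]$.
\item If $u\step u'$, then $A\mid D\mid c[M]\Red A\mid D\mid J_{u'}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), run one generator. For (2), a copy of the third component of $A$
enters $s$, and its inner $c$ then leaves the outer one. For (3), open
$c$ and start $M$ with one loader. The reader descends the cells of $D$,
climbs back along a run that reads $u$ and writes $u'$, and enters a
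fresh copy of $z$. In (1) and (3) the finished machine is absorbed by
$!m[\Code]$, after which the copy of $z$ is absorbed by $A$.
\end{proof}

\subsection{Good words are absorbed}

\begin{prop}\label{p:good}
If $u$ is good, then $A\mid J_u\approx A$.
\end{prop}

\begin{proof}
We define two relations by
\[
\Sc\{A\}\ \prec\ \Sc\{A\mid J_u\},\qquad
\Sc\big\{A\mid s[D\mid U]\big\}\ \lhd\ \Sc\big\{A\mid s[D\mid U\mid c[M]]\big\}.
\]
Here $\Sc$ is any static context, $u$ any good word, $D$ any padding of
$D_u$, and $U$ any process all of whose roots are ambients. Let
$\mathcal R$ be the union of $\prec$, $\lhd$ and their converses. By
Lemma~\ref{l:ctx} it suffices to show that $\mathcal R$ is a simulation.

Every root of $A$ has infinitely many copies. Those involved in a given
reduction can thus be counted as part of $\Sc$, so that the reduction
leaves the displayed $A$ untouched.

\smallskip\noindent\emph{Moves of the smaller side.}
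If $G\prec H$, a step of $G$ changes only the context, and $H$ copies it.

Let $G\lhd H$ and $G\red G'$. The displayed $s$ and the cells of $D$ have
only ambients as children. Hence none of them moves, none of their
children is opened, and any new child is an ambient. So if the step does
not open the displayed $s$, this ambient remains next to $A$ and keeps
the required form. Then $H$ copies the step and $G'\lhd H'$. If the step
does open it, then $G'=\Sc'\{A\mid D\mid U\}$ for some $\Sc'$. Choose a
good successor $u'$ of $u$. By Lemma~\ref{l:moves}(3),
\[
H\red\Sc'\{A\mid D\mid U\mid c[M]\}\Red\Sc'\{A\mid D\mid U\mid J_{u'}\}=H',
\]
and $G'\prec H'$.

For both relations, each root ambient name of $G$ is also one of $H$.

\smallskip\noindent\emph{Moves of the larger side.}
If $G\prec H$ or $G\lhd H$, then $G\Red G^*$ for some $G^*$ with
$H\lhd G^*$. This follows from Lemma~\ref{l:moves}(1) in the first case,
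and from Lemma~\ref{l:moves}(2) in the second. Now $H$ is the smaller
side, and $G^*$ matches its steps and root ambients as above.
\end{proof}

\subsection{Bad words are detected}

In this subsection, $\Theta$ is a finite set of tests that contains $[a]$
for all $a\in\Sigma\cup\{s,m\}$.

A \emph{state} is a process obtained from some
$A\mid J_{u_1}\mid\cdots\mid J_{u_n}$, $n\ge0$, by reductions and by
transitions $[a]$ with $a\in\Sigma\cup\{s\}$. A \emph{packet} is one of
$c[M]$, $c[\OUT c\mid M]$ and $c[M\mid c[\OUT c\mid M]]$. Each root of a
state is of one of these kinds:
\begin{enumerate}[(a)]
\item a root of $A$ not named $z$, or an inert guard $\IN s.(\cdots)$ or
$\OUT c$ left by opening a $c$;
\item an ambient $z$ that contains copies of $m[\Code]$, generators,
readers that have executed $\IN z$, and ambients $s$ on their way out;
\item a \emph{capsule} $s[D_u\mid U]$, where $U$ is a finite composition
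of packets;
\item a packet or a reader;
\item an \emph{exposed chain}, that is, a subtree of some $D_u$ whose
cells may contain readers.
\end{enumerate}
To check that this description is preserved, note that the only steps
other than those of the machines and their departing outputs are the
following. A loader enters a root reader. A root $c$ is opened or enters
a capsule. An inner $c$ leaves a packet. A transition opens a capsule or
the first cell of an exposed chain. In particular Lemma~\ref{l:machine}
applies to every machine.

A capsule is \emph{even} or \emph{odd} according to the number of copies
of $M$ in it. This number changes only by two at a time, so the parity is
fixed. Generators deliver odd capsules and readers deliver even ones. An
even capsule is \emph{pending} from the moment its reader enters $z$
until it becomes a root; it can always complete this journey. Let
$\Even(S)$ be the finite set of words stored in the even capsules of $S$,
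pending ones included. This set gains a word only when a reader enters
$z$.

An unguarded ambient $m$ is \emph{loose} if it has no ancestor named $s$
or $z$. In a state $S$ the loose ambients are the readers in (d) and (e).
Let $\mu(S)$ be their number, which is finite. A state is \emph{quiet} if
it has no exposed chain. It is \emph{stable} if it is quiet and no loose
reader has executed $\OUT d$.

\begin{lem}\label{l:mu}
If $S\sim_\Theta S'$ are quiet states, then $\mu(S)=\mu(S')$, and $S$ is
stable iff $S'$ is.
\end{lem}

\begin{proof}
We show that $\mu(S)$ is the largest number of consecutive tests $[m]$
that $S$ passes. It passes that many, by opening the root packets and
then the readers.

For the upper bound, it suffices to see that no ambient $m$ becomes loose
during such tests, even after machines have been opened. The capabilities
$\OPEN s$, $\OUT s$ and $\OPEN z$ occur nowhere. So whatever is inside an
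$s$ stays inside it. The capability $\OUT z$ belongs only to ambients
named $s$, so whatever leaves a $z$ does so inside an $s$. Finally, a
guarded copy of $M$ is either inside an $s$ or under a guard $\IN s$, so
it is inside an $s$ when it is released.

Hence $\mu$ is invariant under $\sim_\Theta$ on quiet states. Reducts of
a quiet state are quiet, and no reader can execute $\OUT d$ in them. A
loose reader that has already done so is a root, and can go on to enter
$z$. Thus a quiet state is stable iff all its reducts have the same value
of $\mu$. This property is invariant as well.
\end{proof}

\begin{prop}\label{p:bad}
Let $S\sim_\Theta S'$ be stable states with $\Even(S')=\emptyset$. Then
every word in $\Even(S)$ is good.
\end{prop}

\begin{proof}
Call a triple $(S,S',u)$ \emph{critical} if $S\sim_\Theta S'$ are stable
states, $u$ is a bad word in $\Even(S)\setminus\Even(S')$, and no bad
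word in $\Even(S)\cup\Even(S')$ is longer than $u$. A counterexample to
the proposition gives a critical triple. We show that each critical
triple yields another whose word is a successor of $u$. This produces an
infinite path from a bad word, which is absurd.

Let $u=a_1\cdots a_n$. In $S$, bring an even capsule storing $u$ to the
top level, and apply to it the transitions
\[
[s],\ [d],\ [a_n],\ \dots,\ [a_1],\ [e]
\]
with no reductions in between. The resulting state $S_1$ is stable,
$\Even(S_1)\subseteq\Even(S)$, and $\mu(S_1)-\mu(S)$ is even. The state
$S'$ answers the same tests and reaches some $S_1'\sim_\Theta S_1$.

The answer opens exactly one capsule. Before that no chain is exposed.
Afterwards the only roots with names in $\Sigma$ are the successive cells
of its chain. So this chain is $D_u$, all its cells are consumed, and
$S'_1$ is quiet. Since $S'$ is stable, no reader enters $z$ before the
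capsule is opened. Since $u\notin\Even(S')$, the capsule is therefore
odd.

By Lemma~\ref{l:mu}, $S'_1$ is stable and $\mu(S'_1)-\mu(S')$ is even.
But opening the capsule made an odd number of readers loose, and a reader
stops being loose only by entering $z$. So at least one reader enters $z$
during the answer.

Consider any such reader. By stability of $S'$, it executes $\OUT d$
during the answer. It has therefore entered and left the cell $d$ of
$D_u$ before that cell was opened. All cells were intact during this
visit, because they can be opened only from the outside in. Its exit
moves thus spell $e\,u\,d$, and its output is a successor of $u$. Every
such output is bad and longer than $u$.

Let $u'$ be a longest of these outputs. It belongs to $\Even(S'_1)$,
since no further capsule is opened. Every word of $\Even(S_1')$ is one of
these outputs or lies in $\Even(S')$. Every bad word of $\Even(S_1)$ has
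length at most $|u|$. Hence $(S'_1,S_1,u')$ is critical.
\end{proof}

Together with Theorem~\ref{t:obs}, the last two propositions show that
$A\mid J_u\approx A$ iff $u$ is good.

\subsection{The universality theorem}

It remains to add a \emph{converter}. It holds a number $i$, and may
replace it by any $j$ at the price of emitting $J_{1^i\#1^j}$.

Take new names $b,d',e',g,v',y,r_0,\dots,r_5$. Let $\hook'$, $\wrap'$ and
$\wrt'$ be defined as before with $v'$ in place of $v$, and let
$B'=e'[\hook'(e')]$. These build a second chain, independently of the
first. Let $\Conv$ be the composition of
\[
\begin{array}{ll}
!\OPEN r_0.\OPEN d'.(B\mid r_1[\,])&\text{begin,}\\
!\OPEN r_1.\OPEN b.\wrt(1,r_1)&\text{copy the old number,}\\
!\OPEN r_1.\OPEN e'.\wrap(g,\OUT y)&\text{reveal it and halt,}\\
!\OPEN r_1.\OPEN e'.(B'\mid\wrt(\#,r_2))&\text{or continue,}\\
!\OPEN r_2.\wrt(1,r_3)\ \mid\ {!\OPEN r_3.\wrt'(b,r_2)}&\text{write a new number twice,}\\
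!\OPEN r_2.\wrt(d,r_4)&\text{end the word,}\\
!\OPEN r_4.\wrap\big(s,\ \OUT y.r_5[\OUT s.\IN y]\big)\qquad&\text{emit the capsule,}\\
!\OPEN r_5.\wrap'\big(d',\ r_0[\OUT d']\big)&\text{start again.}
\end{array}
\]
With $i$ nested ambients $b$ and $1$ respectively, put
\[
C_i=y\big[\Conv\mid r_0[\,]\mid d'[b[\cdots b[e'[\,]]\cdots]]\big],
\qquad Y_i=g\big[1[\cdots1[e[\,]]\cdots]\big].
\]
As in Lemma~\ref{l:machine}, the converter is sequential: each rule
consumes the single control ambient $r_l$, and the next one becomes
available only when the work of that rule is done. It blocks if it tries
to open $b$ when the outermost remaining cell is $e'$, or conversely.
Otherwise a pass from $r_0$, if it ends, is one of
\begin{equation}\label{e:conv}
C_i\Red C_j\mid J_{1^i\#1^j}\quad(j\in\mathbb N),
\qquad C_i\Red y[\Conv]\mid Y_i ,
\end{equation}
and all of these are possible.

\begin{thm}[Universality]\label{t:univ}
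Barbed congruence is $\Sigma^1_1$. For every $\Sigma^1_1$ equivalence
relation $\mathcal E$ on $\mathbb N$ there is a computable sequence
$(P_i)$ of pure processes of \MAs{} such that $P_i\approx P_j$ iff
$i\Eq j$.
\end{thm}

\begin{proof}
We have $P\approx Q$ iff there exists a symmetric simulation containing
all pairs $(\mathcal C\{P\},\mathcal C\{Q\})$. This is a $\Sigma^1_1$
condition. For the second claim let $P_i=A\mid C_i$.

Suppose $i\Eq j$. Then $1^i\#1^j$ is good, so \eqref{e:conv} and
Proposition~\ref{p:good} give
\[
P_i\Red A\mid J_{1^i\#1^j}\mid C_j\approx P_j .
\]
By symmetry of $\mathcal E$, also $P_j\Red\approx P_i$. So for static
$\Sc$, each of $\Sc\{P_i\}$ and $\Sc\{P_j\}$ reduces to a process barbed
bisimilar to the other. Adding this pair and its converse to $\bb$
therefore gives a symmetric simulation. By Lemma~\ref{l:ctx},
$P_i\approx P_j$.

Conversely, suppose $P_i\approx P_j$. Let $\Theta$ consist of the tests
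$[a]$ with $a\in\Sigma\cup\{s,m,g\}$. By Theorem~\ref{t:obs},
$P_i\sim_\Theta P_j$. The process $P_i$ can reveal $Y_i$ and pass the
test $[g]$, then $i$ tests $[1]$, then $[e]$, ending in $A\mid y[\Conv]$.

The answer of $P_j$ opens no capsule, so it can pass these tests only by
revealing $Y_i$ too. Its converter therefore holds in turn some numbers
$j=j_0,j_1,\dots,j_n=i$ and then halts. On the way it emits the capsules
$J_{u_l}$ with $u_l=1^{j_{l-1}}\#1^{j_l}$. The only way $A$ interacts
with any of this is by sending packets into emitted capsules, and such
steps can be postponed. Hence the answer ends in $S\mid y[\Conv]$, where
$S$ is a reduct of $A\mid J_{u_1}\mid\cdots\mid J_{u_n}$. The state $S$
is quiet and has no loose reader. So it is stable, and
$\Even(S)=\{u_1,\dots,u_n\}$.

The halted converter $y[\Conv]$ takes part in no further reduction or
test of $\Theta$. So $S\sim_\Theta A$. By Proposition~\ref{p:bad} every
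$u_l$ is good, that is, $j_{l-1}\Eq j_l$. As $\mathcal E$ is an
equivalence, $i\Eq j$.
\end{proof}

\subsection{Consequences for axioms and for the logic}

\begin{cor}[No axiomatisation]\label{c:noax}
Barbed congruence is $\Sigma^1_1$-complete, already on the pure processes
of \MAs. It cannot be generated from $=_L$ by a recursive set of axioms
and rules, even if rules may have infinite recursive sets of premises.
\end{cor}

\begin{proof}
Let $V$ be a $\Sigma^1_1$-complete set, and let $i\Eq j$ iff $i=j$ or
$i,j\in V$. For a fixed $j\in V$ we have $i\in V$ iff $P_i\approx P_j$.
So $\approx$ is $\Sigma^1_1$-complete, and hence not $\Pi^1_1$. On the
other hand, a pair is derivable iff it belongs to every relation that
contains $=_L$ and the axioms and is closed under the rules. Since $=_L$
is hyperarithmetical, this condition is $\Pi^1_1$.
\end{proof}

The next statement puts no effectiveness condition on the set of
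formulas. This is where we use universality, and not just
$\Sigma^1_1$-completeness.

\begin{cor}[No logical characterisation]\label{c:logic}
There are pure processes $P\not\approx Q$ of \MAs{} with the following
property: every arithmetical set of processes that separates $P$ from $Q$
also separates two barbed congruent pure processes of \MAs. In
particular, there is no set of AL formulas whose induced equivalence is
barbed congruence.
\end{cor}

\begin{proof}
Let $V$ be the set of codes of true sentences of arithmetic. It is
$\Delta^1_1$ and not arithmetical. Apply Theorem~\ref{t:univ} to the
equivalence whose two classes are $V$ and its complement. Take $P=P_i$
and $Q=P_j$ with $i\in V$ and $j\notin V$. Suppose that an arithmetical
set $Z$ separates $P$ from $Q$, but separates no two congruent members of
the sequence. Then $\{l:P_l\in Z\}$ is arithmetical and equals $V$ or its
complement, a contradiction.

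A set of formulas inducing $\approx$ would contain a formula that
separates $P$ from $Q$ and separates no congruent processes. Its models
would form such a set $Z$.
\end{proof}

\section{Conclusions and future work}\label{s:concl}

On finite public ambients, behavioural equivalence is almost as rigid as
logical equivalence: two law schemata separate it from structural
congruence. With replication, the two are as far apart as possible. On
the pure processes of \MAs, one is structural congruence and the other is
universal among $\Sigma^1_1$ equivalence relations. The characterisation
of intensional bisimilarity by a finitary logic in~\cite{HLS} thus has no
counterpart for barbed congruence. Corollary~\ref{c:logic} applies
equally to AL with the `somewhere' modality, and to finitary modal logics
over any arithmetical labelled transition system.

Several questions remain. Our tests rely on the observer knowing every
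name, so Theorem~\ref{t:axiom} says nothing about processes with
restriction. We have not treated the communication of capabilities. The
lower bound relies on weak moves, and leaves open the complexity of
strong barbed congruence with replication. Finally, we use all three
capabilities, and we do not know which smaller sets of them suffice for
universality.

\end{document}
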